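\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}

\def\va{{\bf a}}
\def\vb{{\bf b}}
\def\ve{{\bf e}}
\def\vf{{\bf f}}
\def\vg{{\bf g}}
\def\vv{{\bf v}}
\def\vw{{\bf w}}
\def\hJ{{\hat J}}
\def\cF{{\cal F}}
\def\cE{{\cal E}}
\def\Res{\mathop{\rm Res}\nolimits}
\newtheorem*{thm}{Theorem}
\newtheorem*{dfn}{Definition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Entanglement in the Superintegrable Chiral Potts Model]
{Corner Transfer Matrices and Entanglement in the Superintegrable Chiral Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate in closed form the second R\'enyi entropy of the half-infinite superintegrable chiral Potts chain, or equivalently the second moment of its corner transfer matrix spectrum, for every number of states. It follows from a determinant formula that also holds at all times after a quench.
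\end{abstract}

\section{Introduction}

The Boltzmann weights of the integrable $N$-state chiral Potts model \cite{AMPTY,BPA} satisfy the star-triangle equations, but they are not functions of rapidity differences. Even so, the free energy, the interfacial tension and the order parameters have been calculated \cite{BaxF,BaxI,BaxO}. Much less is known about the corner transfer matrices. When the difference property holds, the eigenvalues of the product of four of them are integer powers of one parameter. The normalized product is the reduced density matrix $\rho$ of one half of the associated quantum chain \cite{PKL}, so the entanglement entropies follow \cite{CC}. For the chiral Potts model, Baxter argued that the eigenvalues depend only on the temperature variable $k'$, and he found the first terms of their series \cite{BaxC}. Their logarithms are not equally spaced \cite{vG}, and his review \cite{BaxR} ends with the problem of rescuing the method for this model. Apart from the order parameters, we know of no function of this spectrum that has been found exactly for $N\ge3$.

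In the superintegrable case two algebraic approaches to expectation values are available. Au-Yang and Perk constructed the eigenvectors of the ground state sectors, and in \cite{AP} they proved the required orthogonality relations with a generating function of product form. Baxter \cite{BaxS} and Iorgov {\it et al} \cite{IPSTG} determined matrix elements of the spin operator from two commutation relations with the Onsager algebra. Both approaches reproduce the order parameters \cite{IPSTG,APM}. Neither gives $\rho$ directly, because the Onsager algebra does not act on half a chain. The entanglement spectrum has been computed for a special matrix product state of this algebra \cite{JPF}. For the R\'enyi entropies of interacting integrable chains after a quench, there is a conjectured asymptotic growth rate \cite{BKALC}.

In this paper we calculate the purity $P=\Tr\rho^2$, so that $-\ln P$ is the second R\'enyi entropy. The chain can be cut through a spin or between two spins, which corresponds to the two kinds of corner transfer matrices in \cite{BaxR}. With $k'=\tanh\kappa$, we shall prove that the two purities are
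\begin{eqnarray}
P_0=\left[\frac{\sinh2\kappa}{N\sinh(2\kappa/N)}\right]^{1/8}
\left[\frac{\cosh(\kappa/N)}{\cosh\kappa}\right]^{1/2},\label{P0}\\
P_1=\left[\frac{\sinh2\kappa}{N\sinh(2\kappa/N)}\right]^{1/8}
\left[\frac{N\sinh(\kappa/N)}{\sinh\kappa}\right]^{1/2}.\label{P1}
\end{eqnarray}
Here $P_1$ is the usual purity of the ordered chain and, by duality, $P_0$ is that of the disordered chain with coupling $1/k'$. More generally, we obtain the purities as Fredholm determinants for all states produced from the fully ordered state by Onsager Hamiltonians. This includes the whole time evolution after a quench.

Our starting idea is that of \cite{BaxS,IPSTG}, applied to the operator that exchanges two copies of a half chain. Its commutation relations turn out to be those of a highest weight vector for three Majorana fermions, but they do not determine its expectation values. The missing information comes from the poles of the generating function of \cite{AP}. We find that Wick's theorem holds for these three fermions, although the chain is interacting, and that $N$ enters through one propagator only.

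All proofs concern the superintegrable chain. Baxter's $Z$-invariance argument \cite{BaxC,BaxR} carries (\ref{P0}) and (\ref{P1}) over to the square lattice with general rapidities, as it does for the order parameters. That argument assumes that a distant boundary has no effect, and we do not prove this. The higher moments of $\rho$ remain open.

\section{Onsager States and Other Definitions}

Consider a periodic chain of $L$ spins $\sigma_j\in\mathbb{Z}_N$, with $N\ge2$ and $\omega=\rme^{2\pi\rmi/N}$. Let $Z_j$ multiply by $\omega^{\sigma_j}$ and let $X_j$ raise $\sigma_j$ by one. We define operators $n_j$ and $\bar n_j$ with eigenvalues $0,\ldots,N-1$ by
\begin{equation}
\fl\omega^{n_j}=Z_{j-1}^{-1}Z_j,\qquad\omega^{\bar n_j}=X_j,\qquad
\hbox{so that}\quad\bar n_j=\frac{N-1}2-\sum_{a=1}^{N-1}\frac{X_j^a}{1-\omega^{-a}}.
\label{nn}\end{equation}
Up to normalization, the superintegrable Hamiltonian is
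\begin{equation}
{\cal H}=A+k'B,\qquad A=\frac1N\sum_jn_j,\qquad B=\frac1N\sum_j\bar n_j.
\end{equation}
The operators $A$ and $B$ obey the Dolan--Grady relations \cite{vGR}
\begin{equation}
[A,[A,[A,B]]]=[A,B],\qquad[B,[B,[B,A]]]=[B,A],
\label{DG}\end{equation}
which are the defining relations of the Onsager algebra $\mathfrak{k}$. We use its loop realization \cite{Davies,DR}. With $c=\cos\theta$ and $s=\sin\theta$, it consists of the vectors
\begin{equation}
\vf=\bigl(s\,q_1(c),\,s\,q_2(c),\,q_3(c)\bigr),\qquad[\vf,\vg]=\rmi\,\vf\times\vg,
\label{loop}\end{equation}
where the $q_a$ are polynomials. The generators are $\va=(0,0,1)$ and $\vb=(s,0,-c)$. We write $J(\vf)$ for the representation with $J(\va)=A$ and $J(\vb)=B$. Each $J(\vf)$ is a sum of translates of a local operator, and it is Hermitian if $\vf$ is real.

Let $|\Omega\rangle$ be the state with all $\sigma_j=0$. By an {\em Onsager state} we mean a state $U|\Omega\rangle$ with
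\begin{equation}
U=\rme^{-\rmi J(\vf_1)}\cdots\rme^{-\rmi J(\vf_p)},\qquad\vf_i\in\mathfrak{k}\ \hbox{real}.
\label{U}\end{equation}
To it we attach the unit vector $\vw(\theta)=R_1\cdots R_p\,\va$, where $R_i$ is the rotation about $\vf_i$ through the angle $|\vf_i|$. A quench is the case $U=\rme^{-\rmi\tau{\cal H}}$, with any real $k'$.

The {\em ground state} for $0\le k'<1$ is the limiting case
\begin{equation}
\fl U=\rme^{-\rmi J(0,\vartheta,0)},\qquad
\vartheta=\sum_{l\ge1}\frac{k'^l}{l}\sin l\theta,\qquad
\vw=\frac{\va+k'\vb}{\Delta},\qquad\Delta^2=1+k'^2-2k'c.
\label{gs}\end{equation}
Indeed $U^{-1}{\cal H}U=J(\Delta\va)$. The components of $U|\Omega\rangle$ with definite spin shift quantum number are therefore the lowest eigenvectors of $\cal H$ in the $N$ ground state sectors. They are the vectors from which the order parameters are computed in \cite{IPSTG,APM}. For $N\ge3$ levels of other sectors cross them before $k'$ reaches 1, at $k'\approx0.901$ if $N=3$ \cite{AMP}. Our result holds for the state (\ref{gs}) for all $k'<1$.

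Let $\rho_1$ be the reduced density matrix of the spins $\sigma_1,\ldots,\sigma_\ell$. Let $\rho_0$ be the same matrix with the elements off-diagonal in $\sigma_1$ or $\sigma_\ell$ set to zero. Since the block has two ends, we define the purities of a single cut by
\begin{equation}
P_\epsilon^2=\lim_{\ell,\,L-\ell\to\infty}\Tr\rho_\epsilon^2,\qquad P_\epsilon\ge0,\qquad\epsilon=0,1.
\label{Pdef}\end{equation}

We shall use the variables $u$, $t$ and $z$ given by
\begin{equation}
\fl\zeta\equiv\rme^{\rmi\theta}=\tanh\frac u2,\qquad t=\rme^{-2u/N},\qquad z=t^N,\qquad
c=\coth u=\frac{1+z}{1-z},\qquad s=\frac{\rmi}{\sinh u}.
\end{equation}
A prime on a function of $u$ means that it is taken at $u'$. We define the kernels
\begin{eqnarray}
G_0(u,u')=\frac{w_1w_1'+w_2w_2'+w_3w_3'\cosh(u-u')}{\sinh(u-u')},\nonumber\\
G_1(u,u')=G_0(u,u')+(\vw\cdot\vb)\,w_3'-w_3\,(\vw'\cdot\vb'),\label{G}\\
K_\epsilon(u,u')=G_\epsilon(u,u')-\coth(u-u'),\nonumber\\
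D(u,u')=\frac1N\coth\frac{u-u'}N-\coth(u-u').\label{D}
\end{eqnarray}
Both $K_\epsilon$ and $D$ are regular at $u=u'$. We regard them as integral operators, with measure $\rmd u/2\pi\rmi$, on a contour $|\zeta|=\varrho<1$ around $u=0$. For the ground state we take $\varrho>k'$. Note that $K_\epsilon$ does not depend on $N$ and that $D$ does not depend on the state.

\section{Main Theorem and Supporting Lemmas}

\begin{thm}
For every $N\ge2$, and for every Onsager state as well as the ground state (\ref{gs}), the limits (\ref{Pdef}) exist and
\begin{equation}
P_\epsilon^2=\det(1+DK_\epsilon).
\label{det}\end{equation}
For the ground state with $0\le k'=\tanh\kappa<1$, the purities are given by (\ref{P0}) and (\ref{P1}).
\end{thm}

The proof rests on four lemmas. In them the chain is infinite, configurations have finitely many nonzero spins, and the constant term of $\bar n_j$ is dropped. We write $B=B_-+B_0+B_+$, where $B_a$ changes $A$ by $a$, and we put
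\begin{equation}
\fl\ve_k^\pm=-sc^k(1,\pm\rmi,0),\qquad E_k^\pm=J(\ve_k^\pm)\quad(k\ge0),\qquad
E^\pm(u)=\sum_{k\ge0}c^{-k-1}E_k^\pm,
\end{equation}
the last being a formal power series in $u$. From (\ref{loop}) we have
\begin{equation}
E_0^+=-2B_+,\qquad E_{k+1}^+=[E_k^+,B_0],\qquad E_k^-=(E_k^+)^\dagger.
\label{rec}\end{equation}
The $E_k^+$ commute with each other and raise $A$ by one. As $\Omega$ is the only configuration with $A=0$, we have $\langle\Omega|E_k^+=0$ and $E_k^-|\Omega\rangle=0$.

Let ${\cal R}_d$ be the space of functions $q(t)/(1-t^N)^d$, with $q$ a polynomial of degree at most $Nd$.

\begin{lem}
The wave functions created by $E^+(u)$ have the following properties.
\begin{enumerate}
\item If $\sigma$ has $A=1$, then
\begin{equation}
\langle\sigma|E^+(u)|\Omega\rangle=g(\sigma,t)\equiv\prod_j\frac{1-t}{1-t\omega^{-\sigma_j}}.
\label{g}\end{equation}
\item If $\sigma$ vanishes outside $d$ consecutive sites, then
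\begin{equation}
F(t)\equiv\langle\sigma|E^+_{k_1}\cdots E^+_{k_m}E^+(u)|\Omega\rangle\in{\cal R}_d.
\end{equation}
\end{enumerate}
\end{lem}

\noindent Up to normalization, (\ref{g}) is the generating function $\bar g(\{n_j\},t)$ of \cite{AP}.

\begin{proof}
(i) By (\ref{rec}), $E^+(u)|\Omega\rangle$ is the only power series solving $(c+B_0)|g\rangle=-2B_+|\Omega\rangle$. We check this equation for (\ref{g}). A configuration with $A=1$ lifts to heights $h_j\equiv\sigma_j$ that increase weakly from 0 to $N$ in steps less than $N$. By (\ref{nn}), moving one height $h_j$ to another value $h\in[h_{j-1},h_{j+1}]$ contributes
\[
\frac{-1}{1-\omega^{h-h_j}}\,\frac{1-t\omega^{-h_j}}{1-t\omega^{-h}}
=-\frac1{1-\omega^{h-h_j}}-\frac{t\omega^{-h}}{1-t\omega^{-h}}
\]
to $N\langle\sigma|B_0|g\rangle/g(\sigma,t)$. In the upward moves $h$ runs once through $1,\ldots,N$, and in the downward moves once through $0,\ldots,N-1$. Pairing the move $h_j\to h_j+a$ with $h_{j+1}\to h_{j+1}-a$, we see that the first terms add up to $-N$. The second terms add up to $-2Nz/(1-z)$, so the total is $-Nc$.

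Two of these moves, $h=0$ and $h=N$, do not belong to $B_0$ when $\sigma$ has a single nonzero spin. Each has contributed $\langle\sigma|B_+|\Omega\rangle$ to $\langle\sigma|B_0|g\rangle$. Removing them gives the required equation.

(ii) By (i), $F(t)$ is a finite combination of functions $g(\sigma',t)$. It is thus rational and finite at $t=0,1,\infty$, and its poles are $N$th roots of unity. To bound their orders we use an off-diagonal element of the $\tau_2$ monodromy matrix. We adapt two known facts: the $\tau_2$ matrix commutes with the Onsager algebra \cite{Roan}, and complete strings are created by derivatives of products of such elements \cite{FM}.

For this part we describe configurations by finitely supported sequences $\{n_j\}$, with any value of $\sum n_j$. Let
\[
\fl V_M(x)=\sum_{\{\alpha_j\}}\prod_{j=-M}^MX_j^{\alpha_j}\prod_{j=1-M}^MW_{\alpha_{j-1}\alpha_j}(n_j),\qquad
W_{\alpha\beta}(n)=(-1)^\alpha\bigl(x^\alpha-x^{1-\beta}\omega^{n+\beta}\bigr),
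\]
where $\alpha_j\in\{0,1\}$, $\alpha_{-M}=0$ and $\alpha_M=1$. Since $W_{01}(N-1)=W_{10}(0)=0$, each term changes the integer $n_j$ to $n_j+\alpha_j-\alpha_{j-1}$ without reduction modulo $N$. Hence, if the final $n_j$ vanish outside an interval, so do the initial ones, with $\alpha_j=0$ to its left and $\alpha_j=1$ to its right. On bras we can therefore define
\[
V(x)=\lim_{M\to\infty}(1-x)^{-M}(\omega-x)^{-M}V_M(x).
\]
The operator $(\omega-x)^{d+1}V(x)$ preserves the span of the bras supported in $1\le j\le d+1$, and it is polynomial in $x$ there.

Now expand $V_M$ in powers of $Z_j$, for some $|j|<M$, and sum over $\alpha_j$. The terms of degree $1$, $0$ and $-1$ act on site $j$ as $(1-\omega X_j)Z_j$, as a polynomial in $X_j$, and as $(1-X_j)Z_j^{-1}$. They change $\bar n_j$ by exactly $-1$, $0$ and $1$. As the total degree in the $Z$'s is zero, the commutator $[\sum_{|j|<M}\bar n_j,V_M]$ multiplies each term of $V_M$ by the sum of its degrees in $Z_{-M}$ and $Z_M$.

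This modifies only the two end weights, so no resulting term raises $\sum n_j$ by $N+1$. The terms that raise $\sum n_j$ by one give $x/(1-x)+\omega/(\omega-x)$ times $V_M$ on a bra supported away from the ends. Thus $[B_+,V]=0$ and $[B_0,V]$ is a multiple of $V$. By (\ref{rec}), $V(x)$ commutes with every $E_k^+$.

Up to a gauge and a reflection, the $W_{\alpha\beta}$ are the vertex weights of \cite{Bor}, with $q=s^2=\omega$ and $x=su$ in the notation used there. For $\sum n_j=N$, list each $j$ with multiplicity $n_j$ as $j_1\le\cdots\le j_N$. Theorem 5.1 of \cite{Bor} is the Bethe formula
\[
\fl\langle\{n_j\}|V(x_1)\cdots V(x_N)|\Omega\rangle=\prod_{a}\frac{1-\omega}{1-x_a}
\sum_{\rm perm}\;\prod_{a<b}\frac{x_a-\omega x_b}{x_a-x_b}\prod_a\Bigl(\frac{1-x_a}{\omega-x_a}\Bigr)^{j_a},
\]
where the sum is over the permutations of the $x_a$. Set $x_a=\omega^a/t$ for $a<N$. Only the terms that keep $x_1,\ldots,x_{N-1}$ in order survive. At $x_N=1/t$ they have double zeros, except the two in which $x_N$ comes last or first. These have simple zeros with opposite coefficients, and their last products telescope to $g(\cdot,t)$ and $g(\cdot,\omega t)$. The derivative in $x_N$ at $1/t$ is therefore a nonzero constant times
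\[
\frac{t}{1-z^{-1}}\bigl[g(\cdot,t)-g(\cdot,\omega t)\bigr].
\]

We may assume that the $n_j$ of $\sigma$ vanish outside $1\le j\le d+1$. Then
\[
\prod_a(\omega-x_a)^{d+1}\,\langle\sigma|V(x_1)\cdots V(x_N)E^+_{k_1}\cdots E^+_{k_m}|\Omega\rangle
\]
is a polynomial in the $x_a$. Move the $V$'s to the right and differentiate as above. It follows that $(1-z)^d[F(t)-F(\omega t)]$ has no pole at any $N$th root of unity. Since $F$ is regular at $t=1$, we conclude step by step that $(1-z)^dF(t)$ is regular at $\omega,\omega^2,\ldots$
\end{proof}

\begin{dfn}
Let $\cF=\cF_0\oplus\cF_1$ be the Fock space, split by parity, of three fermions
\[
\fl\psi^a(u)=\sum_{r\in\mathbb{Z}+1/2}\psi^a_ru^{-r-1/2},\qquad
\{\psi^a_r,\psi^b_{r'}\}=\delta_{ab}\delta_{r+r',0},\qquad\psi_r^a|0\rangle=0\quad(r>0).
\]
Put $\psi^\pm=\psi^1\pm\rmi\psi^2$. For a vector $\vf$ of Laurent series in $u$, let
\[
\psi[\vf]=\Res\vf\cdot\psi,\qquad\hJ(\vf)=-\frac{\rmi}2\Res\vf\cdot(\psi\times\psi),
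\]
with residues taken at $u=0$. We single out the vectors
\[
\fl v_0=|0\rangle,\qquad v_1=(\psi^3_{-1/2}-\rmi\psi^1_{-1/2})|0\rangle,\qquad
\eta_m=\psi^-_{1/2-m}\cdots\psi^-_{-3/2}\psi^-_{-1/2}|0\rangle\quad(m\ge1).
\]
\end{dfn}

\noindent The commutation relations are
\begin{equation}
\fl[\hJ(\vf),\psi[\vg]]=\psi[\rmi\,\vf\times\vg],\qquad
[\hJ(\vf),\hJ(\vg)]=\hJ(\rmi\,\vf\times\vg)+\Res\partial_u\vf\cdot\vg.
\label{aff}\end{equation}
For $\vf,\vg\in\mathfrak{k}$ the form $\rmd\vf\cdot\vg$ is a polynomial in $c$ times $\rmd c$, so the last term vanishes. Hence $\cF$ is a module of the Onsager algebra.

From now on we take two copies of the chain, with spins $\sigma_j$ and $\tilde\sigma_j$. The symbol $\Omega$ refers to both copies, and $J(\vf)$ is the sum over both. Let $S_1$ exchange $\sigma_j$ and $\tilde\sigma_j$ for all $j\ge1$, and let $S_0=\delta(\sigma_0,\tilde\sigma_0)S_1$. The algebra $\mathfrak{k}$ acts by commutators on the operators $OS_1$ with $O$ local, since only finitely many terms of $J(\vf)$ contribute.

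\begin{lem}
The exchange operators have the following description.
\begin{enumerate}
\item There is a linear map $\pi$ from $\cF$ to the operators $OS_1$ such that
\begin{equation}
\pi(v_\epsilon)=S_\epsilon,\qquad\pi(\hJ(\vf)v)=[J(\vf),\pi(v)]\quad\hbox{for }\vf\in\mathfrak{k}.
\end{equation}
\item Let $v$ be obtained from $\eta_m$ by applying operators $\hJ(\vf)$ with $\vf$ regular at $u=0$. Then $\langle\Omega|\pi(v)$ is a combination of configurations vanishing outside $m-1$ consecutive sites.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The operator $S_1$ commutes with $B$. It changes $NA$ only through $n_1+\tilde n_1$, which lies between 0 and $2N-2$ and is conserved modulo $N$. So it changes $A$ by $0$ or $\pm1$. Likewise $S_0$ commutes with $A$, and $\delta(\sigma_0,\tilde\sigma_0)$ changes $B$ by $0$ or $\pm1$, because it commutes with $X_0\tilde X_0$. In terms of the action of $\mathfrak{k}$ this reads
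\begin{equation}
\va\,S_0=(\vb^3-\vb)S_0=0,\qquad\vb\,S_1=(\va^3-\va)S_1=0.
\label{rel}\end{equation}
We show that these are defining relations of $\cF_0$ and $\cF_1$; see \cite{Koe} for related results at level one.

With $\vv=(-\rmi,0,1)$ and $\bar\vv=(\rmi,0,1)$, the operators
\[
e_1=\hJ(\vv),\quad f_1=\hJ(\bar\vv),\quad e_0=-\hJ(\zeta\bar\vv),\quad f_0=-\hJ(\zeta^{-1}\vv)
\]
are Chevalley generators of $\widehat{\mathfrak{sl}}_2$ at level two. Moreover, $2\hJ(\va)=e_1+f_1$ and $2\hJ(\vb)=e_0+f_0$. It is well known \cite{GO} that $\cF_\epsilon$ is the irreducible module of highest weight $2\Lambda_\epsilon$, and $v_\epsilon$ is its highest weight vector. This vector lies in a singlet of one $\mathfrak{sl}_2$ and a triplet of the other, so it satisfies the same relations (\ref{rel}) as $S_\epsilon$.

Let ${\cal M}$ be the cyclic $\mathfrak{k}$-module defined by these relations, filtered by the length of words in $\va,\vb$. Filter $\cF_\epsilon$ by the length of words in $f_1,f_0$. The natural map ${\cal M}\to\cF_\epsilon$ is onto at each step of the filtrations, by induction on the length. On the other hand, the leading terms of (\ref{DG}) are the Serre relations, and those of (\ref{rel}) are $f_{1-\epsilon}v_\epsilon=f_\epsilon^3v_\epsilon=0$. Together they define $\cF_\epsilon$ as a module over $f_0,f_1$ \cite[Theorem 9.11, Corollary 10.4]{Kac}. No step of $\cal M$ can therefore have larger dimension than that of $\cF_\epsilon$. Hence ${\cal M}\cong\cF_\epsilon$, which proves (i).

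(ii) Let $\epsilon\equiv m$ modulo 2, and let ${\cal D}_m$ be spanned by the vectors $\va^{i_1}\vb^{i_2}\va^{i_3}\cdots v_\epsilon$ with $m$ alternating powers. Adding $\va$ or $\vb$ to the Borel subalgebra gives the minimal parabolic subalgebra $\mathfrak{p}_1$ or $\mathfrak{p}_0$. By the Poincar\'e--Birkhoff--Witt theorem, ${\cal D}_m$ is thus the Demazure module ${\cal U}(\mathfrak{p}_1)\,{\cal U}(\mathfrak{p}_0)\cdots v_\epsilon$. It is stable under $\mathfrak{p}_1$, that is, under all $\hJ(\vf)$ with $\vf$ regular.

It also contains the extremal vector obtained from $v_\epsilon$ by the corresponding $m$ Weyl reflections. This is the vector of lowest degree on which $[e_1,f_1]=-2m$, namely $\psi[u^{-m}\bar\vv]\cdots\psi[u^{-1}\bar\vv]|0\rangle$. A constant rotation takes it to a multiple of $\eta_m$. Therefore $v\in{\cal D}_m$.

Repeated commutators with $B$ do not enlarge the support of $O$ in $OS_1$. Repeated commutators with $A$ add only a diagonal dependence on one more site on each side. We start from $S_0$, where $O$ occupies one site, or from $S_1$, where it occupies none. After $m$ alternating steps, the last of them with $A$, the operator $O$ can change the spins on only $m-1$ consecutive sites.
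\end{proof}

We next study the linear functional and the currents
\begin{equation}
\phi(v)=\langle\Omega|\pi(v)|\Omega\rangle,\qquad
\cE^\pm(u)=\sum_{k\in\mathbb{Z}}c^{-k-1}\hJ(\ve_k^\pm).
\end{equation}
Since $\rmd c=s^2\rmd u$, and $\rmd c/c$ has residue $-1$, we have
\begin{equation}
\cE^+(u)=s^{-1}\psi^3(u)\psi^+(u),\qquad\cE^-(u)=s^{-1}\psi^-(u)\psi^3(u).
\label{EE}\end{equation}
Products of fields are always expanded with the arguments decreasing in modulus from left to right.

\begin{lem}
For every $v\in\cF$, the series $\phi(\cE^+(u)\cE^-(u')v)$ is the expansion of a rational function of $t$ and $t'$. Its poles at $t=\omega^bt'$, $1\le b\le N-1$, are at most simple.
\end{lem}

\begin{proof}
Split $\cE^\pm=\cE^\pm_>+\cE^\pm_<$ into the parts with $k\ge0$ and $k<0$. On any given vector, $\cE^\pm_<$ is a polynomial in $c$. After moving the factors $\cE_<$ to the right, Lemma 1(i) shows that all terms but two are finite sums of products of a rational function of $t$ and one of $t'$. The two exceptions come from $[\cE^+_<(u),\cE^-_>(u')]$ and from $\cE^+_>(u)\cE^-_>(u')$.

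For the first we use (\ref{aff}) in the form
\[
[\hJ(\ve_k^+),\hJ(\ve_l^-)]=2\hJ(s^2c^{k+l}\va)-2k\,\delta_{k+l,0}+2(k+1)\,\delta_{k+l,-2}.
\]
The local terms of $J(c^k\va)$ conserve $A$, so they have $\Omega$ as a left and right eigenvector. Hence
\begin{equation}
\phi(\hJ(c^k\va)v)=0\qquad(k\ge0).
\label{cartan}\end{equation}
Thus $\phi(\hJ(s^2c^{k+l}\va)v)$ is nonzero for only finitely many values of $k+l$, all negative. Each of them gives a polynomial in $c$ divided by $c-c'$. The central terms give
\begin{equation}
\frac{2(1-cc')}{(c-c')^2}\,\phi(v)\simeq-\frac{2z(1-z)^2}{(z-z')^2}\,\phi(v),
\label{pole1}\end{equation}
where $\simeq$ means equality up to a simple pole at $t=\omega^bt'$.

For the second term, let $\pi(v)=OS_1$ with $O$ supported in $|j|<d$, $d\ge2$. Expanding the double commutator, we obtain
\begin{equation}
\fl\phi(\cE^+_>(u)\cE^-_>(u')v)=\sum_{\sigma,\sigma'}g(-\sigma',t')\,g(\sigma,t)
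\bigl[\phi(v)\,\delta_{\sigma\sigma'}-\langle\sigma'|OS_1|\sigma\rangle\bigr].
\label{sum}\end{equation}
Here $\sigma$ and $\sigma'$ are configurations of the two copies with $A=1$ in total, so that only one copy is excited. In a nonzero term they have the same spin values for $|j|\ge d$, apart from the choice of copy. The bracket vanishes if the nonzero spins all lie in $j<-d$, or all in $j>d$.

In the other terms we fix the spins in $|j|\le d$, and call $h_-\le h_+$ the heights at $-d$ and $d$. Each site outside with height $h$ gives a factor $\xi_h$, where
\[
\xi_h=\frac{(1-t)(1-t')}{(1-t\omega^{-h})(1-t'\omega^h)},\qquad
1-\xi_h=\frac{(1-\omega^{-h})(t-\omega^ht')}{(1-t\omega^{-h})(1-t'\omega^h)}.
\]
The sum over these sites is
\[
\prod_{1\le h\le h_-}(1-\xi_h)^{-1}\prod_{h_+\le h\le N-1}(1-\xi_h)^{-1}.
\]
So (\ref{sum}) is rational, and a double pole at $t=\omega^bt'$ requires $h_-=h_+=b$. But then $OS_1|\sigma\rangle$ has nonzero spins in both copies, and $\langle\sigma'|OS_1|\sigma\rangle=0$. Only the first term in the bracket remains, once for each copy. Therefore (\ref{sum}) is
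\[
\fl\simeq\frac{2\phi(v)}{1-\xi_b}\prod_{h=1}^{N-1}\frac1{1-\xi_h}
=\frac{2\phi(v)}{1-\xi_b}\,\frac{(1-z)(1-z')(t-t')}{N(1-t)(1-t')(z-z')}
\simeq\frac{2z(1-z)^2}{(z-z')^2}\,\phi(v).
\]
This cancels the double pole (\ref{pole1}).
\end{proof}

\begin{dfn}
For $\nu\ne0$, let $\phi_\nu$ be the functional on $\cF_0$ given by Wick's rule, with $\phi_\nu(|0\rangle)=1$ and with the nonzero contractions
\begin{equation}
\fl\langle\psi^1(u)\psi^1(u')\rangle=\langle\psi^2(u)\psi^2(u')\rangle=\frac1{\sinh(u-u')},\qquad
\langle\psi^3(u)\psi^3(u')\rangle=\nu\coth\nu(u-u').
\label{wick}\end{equation}
For $v\in\cF_1$, let $\phi_\nu(v)=\phi_\nu(\psi^3_{1/2}v)$.
\end{dfn}

\noindent The three lemmas above allow us to identify $\phi$.

\begin{lem}
The functionals $\phi_\nu$ have the following properties.
\begin{enumerate}
\item $\phi_1(\hJ(\vf)v)=0$ for all $\vf\in\mathfrak{k}$ and $v\in\cF$.
\item $\phi=\phi_{1/N}$.
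\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $\nu=1$ and $\vf$ as in (\ref{loop}). The contraction of $\psi[\vf]$ with $\psi^a(u')$ is the integral, around $0$ and $u'$, of a function with period $\rmi\pi$. Expanding the contour to the boundary of a period strip, we get $\frac12[q_3(1)+q_3(-1)]$ for $a=3$, and zero otherwise.

Let ${\cal W}\subset\mathfrak{k}$ be defined by $q_3(1)+q_3(-1)=0$. Then $\phi_1$ vanishes on $\psi[{\cal W}]\cF_1$. This property fixes a functional on $\cF_0$ up to a factor, because $\cal W$ is a complement of the regular series. Also $\cal W$ contains $[\mathfrak{k},\mathfrak{k}]$, whose third components are divisible by $s^2$. By (\ref{aff}), $\phi_1\circ\hJ(\vf)$ has the same property. It vanishes on $|0\rangle$, as different components of $\psi$ have no contraction, so it vanishes on $\cF_0$.

For $v\in\cF_1$ we use $\psi^3_{1/2}=\psi[\va]$ to find $\phi_1(\hJ(\vf)v)=-\phi_1(\psi[\rmi\,\vf\times\va]v)=0$.

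(ii) Write $\cF=\cF^\perp\otimes\cF^3$, where $\cF^\perp$ is generated by $\psi^\pm$ and $\cF^3$ by $\psi^3$. By (\ref{cartan}) with $k=0$, $\phi$ vanishes unless the charge $\hJ(\va)$ is zero. By the boson--fermion correspondence, the charge zero part of $\cF^\perp$ is generated from the vacuum by the $\hJ(c^k\va)$, $k\ge1$. Comparing (\ref{cartan}) with (i), we get
\begin{equation}
\phi(v^\perp\otimes\chi)=\phi_1(v^\perp)\,\phi(\chi),\qquad v^\perp\in\cF^\perp,\quad\chi\in\cF^3.
\label{fac}\end{equation}
It remains to determine $C_m=\phi(\psi^3(u_1)\cdots\psi^3(u_m)|0\rangle)$.

We have $\langle\psi^+(u)\psi^-(u')\rangle=2ss'/(c-c')$. So the contraction of $s^{-1}\psi^+(u)$ with $\psi^-_{-l-1/2}$ is a polynomial in $c$ of degree exactly $l$. From (\ref{EE}), (\ref{fac}) and the Vandermonde determinant,
\begin{equation}
\phi(\cE^+(u_1)\cdots\cE^+(u_m)\eta_m)=\gamma_m\,C_m\prod_{i<l}(c_i-c_l),\qquad\gamma_m\ne0.
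\label{van}\end{equation}

The modes of $\cE^+$ commute. Consider a coefficient of the left side with respect to $c_2,\ldots,c_m$, as a series in $u_1$. The part $\cE^+_<(u_1)$ contributes a polynomial in $c_1$ of degree less than $m$, since $\cE^+(u)\eta_m={\rm O}(u^{1-m})$. This polynomial lies in ${\cal R}_{m-1}$. For the part $\cE^+_>(u_1)$, we let the modes with $k<0$ act first. They produce a vector $v$ as in Lemma 2(ii), and the contribution is
\[
\pm\langle\Omega|\pi(v)\,E^+_{k}\cdots E^+_{l}\,E^+(u_1)|\Omega\rangle.
\]
By Lemma 1(ii) this lies in ${\cal R}_{m-1}$ too. By symmetry, (\ref{van}) belongs to the $m$th tensor power of the finite-dimensional space ${\cal R}_{m-1}$. Since $c_i-c_l=2(z_i-z_l)/[(1-z_i)(1-z_l)]$, we obtain
\begin{equation}
C_m=\frac{q(t_1,\ldots,t_m)}{\prod_{i<l}(t_i^N-t_l^N)},
\end{equation}
with $q$ a symmetric polynomial of degree at most $N(m-1)$ in each variable.

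For $\chi\in\cF^3$ we have
\[
\phi(\cE^+(u)\cE^-(u')\chi)=\frac2{c-c'}\,\phi(\psi^3(u)\psi^3(u')\chi).
\]
Lemma 3 then shows that no coefficient of the expansion of $C_m$ in $u_3,\ldots,u_m$ has a pole at $t_1=\omega^bt_2$ with $b\ne0$. Hence $C_m$ has no such pole.

Thus $C_m$ is an antisymmetric rational function, bounded as any $t_i\to\infty$, whose only poles are simple ones at $t_i=t_l$. The anticommutation relations give $C_m\sim C_{m-2}/(u_1-u_2)$ as $u_1\to u_2$. Moreover $C_0=\phi(v_0)=1$, and $C_1$ is the constant $\phi(v_1)=1$. The correlation functions of $\phi_{1/N}$ have all these properties, since
\[
\coth\frac{u-u'}N=\frac{t'+t}{t'-t}.
\]
By induction on $m$ the difference has no poles, so it is constant. Being antisymmetric, it is zero.
\end{proof}

\noindent With Lemma 4 the theorem becomes a free-fermion calculation.

\begin{proof}[Proof of the Theorem]
We begin with an Onsager state. The trace $\Tr\rho_1^2$ is the expectation value, in two copies of the state, of the operator exchanging the two blocks. For $\Tr\rho_0^2$ we add the Kronecker deltas of the end spins. Replace each $\vf_i$ in (\ref{U}) by $\tau\vf_i$.

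We use Araki's theorem on finite-range interactions in one dimension \cite{Araki}. It states that the evolution of a local operator, and the cocycle of a local perturbation, are entire in time and have tails decaying faster than any exponential, uniformly in the length of the chain. Conjugation by $U$ thus multiplies the exchange operator by two operators localized at the ends of the block. As $\Omega$ is a product state, the expectation value factorizes in the limit (\ref{Pdef}). The two ends contribute equally, because exchanging the whole copies leaves the state fixed. Therefore
\begin{equation}
P_\epsilon^2=\langle\Omega|U^{-1}S_\epsilon U|\Omega\rangle^2,
\end{equation}
and this is an entire function of $\tau$. So is the right side of (\ref{det}), and it suffices to compare Taylor series.

Let $\hat U$ be (\ref{U}) with $J$ replaced by $\hJ$. By Lemmas 2(i) and 4(ii), and by (\ref{wick}),
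\begin{eqnarray}
\langle\Omega|U^{-1}S_\epsilon U|\Omega\rangle=\phi_{1/N}(\hat U^{-1}v_\epsilon)
=\phi_1(\rme^{\hat D}\hat U^{-1}v_\epsilon),\label{tau}\\
\hat D={\textstyle\frac12}\Res_u\Res_{u'}D(u,u')\,\psi^3(u')\psi^3(u).\nonumber
\end{eqnarray}
From (\ref{aff}) we have $\hat U\psi^3(u)\hat U^{-1}=\vw\cdot\psi(u)$, and $\phi_1\circ\hat U=\phi_1$ by Lemma 4(i). Wick's rule now gives
\begin{equation}
\phi_1(\psi^3(u_1)\cdots\psi^3(u_{2m})\hat U^{-1}v_\epsilon)={\rm Pf}\,\bigl[G_\epsilon(u_i,u_l)\bigr].
\label{pf}\end{equation}
For $\epsilon=1$ there are two more fermions, namely $\psi^3_{1/2}$ and the one that creates $v_1$. Their mutual contraction is 1, and their contractions with $\vw\cdot\psi(u)$ are $w_3$ and $-\vw\cdot\vb$. Eliminating them from the Pfaffian produces the extra terms in (\ref{G}).

The operator $\hat D$ contains only annihilation modes. For these we may replace $G_\epsilon$ by $K_\epsilon$, and only finitely many of them contribute at each order in $\tau$. The usual Gaussian sum of (\ref{pf}) then shows that (\ref{tau}) equals $\det(1+DK_\epsilon)^{1/2}$. This proves (\ref{det}) for Onsager states.

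For the ground state, put $A_l=J(\sin l\theta,0,-\cos l\theta)$, so that $A_0=-A$ and $A_1=B$. The pivot relation $\rme^{\rmi\pi A_m}A_l\,\rme^{-\rmi\pi A_m}=A_{2m-l}$ \cite{JPF}, used with $m=0,1$, writes $A_l$ as a sum of translates of an operator of norm at most one and range ${\rm O}(l)$. Hence the commutator of $J(0,\sin l\theta,0)=-\rmi[A,A_l]$ with the exchange operator has norm ${\rm O}(l^2)$.

The terms of $J(0,\vartheta,0)$ commute with each other. Truncating $\vartheta$ at $l=M$ thus changes $\Tr\rho_\epsilon^2$ by ${\rm O}(\sum_{l>M}l\,k'^l)$, uniformly in $L$ and $\ell$. The truncated $\vw$ converges uniformly near the contour, because $\varrho>k'$. So (\ref{det}) holds for the ground state as well. Its right side is analytic for $|k'|<\varrho$, with any $\varrho<1$. It therefore remains only to evaluate (\ref{tau}) as a power series in $\kappa$.

Put $y=u-\kappa$ and
\[
r^2=\sinh^2y-\sinh^2\kappa=\sinh u\,\sinh(u-2\kappa),\qquad r=\sinh u+{\rm O}(\kappa).
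\]
Then $\vw=(\rmi\sinh\kappa,0,\sinh y)/r$ and $\vw\cdot\vb=-(\cosh y)/r$, so that
\begin{equation}
\fl G_\epsilon(u,u')=\frac1{rr'}\left[\frac{\sinh y\sinh y'\cosh(y-y')-\sinh^2\kappa}{\sinh(y-y')}
+\epsilon\sinh(y-y')\right].
\label{Ggs}\end{equation}
Let $\chi(\kappa)\in\cF^3[[\kappa]]$ be obtained from $\hat U^{-1}v_\epsilon$ by applying $\phi_1$ to the factor $\cF^\perp$. We need $\phi_\nu(\chi(\kappa))$ at $\nu=1/N$. We know that $\phi_1(\chi(\kappa))=1$ and that $\chi(0)=(\psi^3_{-1/2})^\epsilon|0\rangle$.

We claim that $\chi(\kappa)$ is annihilated by the operators $\psi[\lambda_l\va]$, where
\begin{equation}
\lambda_0=\frac{(u-\kappa)^{1-\epsilon}}{\sqrt{u(u-2\kappa)}},\qquad
\lambda_l=u^{l-1}\sqrt{u(u-2\kappa)}\quad(l\ge1).
\label{lam}\end{equation}
By (\ref{pf}) and the irreducibility of $\cF^3$, it is enough to show that $\Res_{u'}G_\epsilon(u,u')\lambda_l(u')=0$. A residue taken order by order in $\kappa$ is an integral around $[0,2\kappa]$. For $l\ge1$ the integrand is regular there. For $l=0$ it has simple poles at $y'=\pm\kappa$. At these points the bracket in (\ref{Ggs}) equals $\pm\sinh\kappa\cosh y$ if $\epsilon=0$, and $\cosh\kappa\sinh y$ if $\epsilon=1$. In both cases the two residues cancel, and the claim follows.

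At $\kappa=0$ the common kernel of these operators is spanned by $\chi(0)$. They therefore determine $\chi(\kappa)$ up to a scalar series. Let $L_0$ be the energy operator of $\psi^3$, for which $\nu^{L_0}\psi^3(u)\nu^{-L_0}=\nu^{1/2}\psi^3(\nu u)$. Let $1/F_\epsilon(\kappa)$ be the coefficient of $\chi(0)$ in $\chi(\kappa)$. Since the functions (\ref{lam}) are homogeneous in $u$ and $\kappa$, we have
\[
F_\epsilon(\kappa)\,\nu^{L_0-\epsilon/2}\chi(\kappa)=F_\epsilon(\nu\kappa)\,\chi(\nu\kappa).
\]
Together with (\ref{wick}) this gives
\begin{equation}
\phi_\nu(\chi(\kappa))=\phi_1(\nu^{L_0-\epsilon/2}\chi(\kappa))=\frac{F_\epsilon(\nu\kappa)}{F_\epsilon(\kappa)}.
\label{ratio}\end{equation}

To find $F_\epsilon$, we differentiate (\ref{ratio}) at $\nu=1$ and use $L_0=\frac12\Res u:\!\partial_u\psi^3\,\psi^3\!:$. From (\ref{Ggs}),
\[
\Theta_\epsilon\equiv\lim_{u'\to u}\frac{K_\epsilon(u,u')}{u-u'}
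=\frac{\sinh^22\kappa}{8r^4}+\frac{\sinh^2\kappa+\epsilon}{r^2},
\]
while the integrals around $[0,2\kappa]$ are
\[
\Res\frac u{r^2}=\frac{2\kappa}{\sinh2\kappa},\qquad
\Res\frac u{r^4}=\frac{2-4\kappa\coth2\kappa}{\sinh^22\kappa}.
\]
Consequently,
\[
\fl\kappa\frac{\rmd}{\rmd\kappa}\ln F_\epsilon=\frac12\Res u\Theta_\epsilon-\frac\epsilon2
=\frac18-\frac\kappa4\coth2\kappa+\frac{\kappa(\sinh^2\kappa+\epsilon)}{\sinh2\kappa}-\frac\epsilon2.
\]
With $F_\epsilon(0)=1$ this integrates to
\begin{equation}
\fl F_0(\kappa)=\Bigl(\frac{2\kappa}{\sinh2\kappa}\Bigr)^{1/8}(\cosh\kappa)^{1/2},\qquad
F_1(\kappa)=\Bigl(\frac{2\kappa}{\sinh2\kappa}\Bigr)^{1/8}\Bigl(\frac{\sinh\kappa}\kappa\Bigr)^{1/2}.
\end{equation}
Setting $\nu=1/N$ in (\ref{ratio}), we arrive at (\ref{P0}) and (\ref{P1}).
\end{proof}

The theorem can be checked independently in simple cases. For $U=\rme^{-\rmi\tau B}$ we find $K_0=-(1-\cos\tau)(c-c')(1+cc')$ and $K_1=c'-c$. Then (\ref{det}) gives
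\[
P_0=1-{\textstyle\frac13}(1-N^{-2})(1-\cos\tau),\qquad P_1=1,
\]
as does a direct sum for this product state. For the ground state, (\ref{P0}) and (\ref{P1}) begin as
\begin{equation}
\fl P_0=1-\frac{1-N^{-2}}6\,k'^2+\cdots,\qquad P_1=1-\frac{1-N^{-4}}{120}\,k'^4+\cdots.
\end{equation}
Ordinary perturbation theory gives $1-2k'^2\sum_ap_a$ and $1-2k'^4\sum_{a\le b}p_ap_b$, where $p_a=[2N\sin(\pi a/N)]^{-2}$ and $1\le a,b\le N-1$. The results agree for every $N$.

As a corollary we obtain the critical behavior. For $k'\to1$,
\begin{equation}
P_0\sim N^{-1/8}\Bigl(\frac{1-k'}2\Bigr)^{(N-1)/8N},\qquad\frac{P_1}{P_0}\to\sqrt N.
\label{crit}\end{equation}
In particular the von Neumann entropy, which is at least $-\ln P_\epsilon$, diverges. Conformal field theory predicts that the purity vanishes as the mass to the power of one eighth of the central charge \cite{CC}. For the Fateev--Zamolodchikov point the central charge is $2(N-1)/(N+2)$, and the interfacial tension vanishes as $(1-k')^{(N+2)/2N}$ \cite{BaxI}. The predicted exponent is then $(N-1)/8N$, which is the one proved in (\ref{crit}).

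\end{document}
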